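\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,booktabs,float}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\floatstyle{ruled}
\newfloat{mechanism}{tbhp}{lom}
\floatname{mechanism}{Mechanism}
\newenvironment{namedmech}[1]
{\renewcommand{\themechanism}{\textsc{#1}}\begin{mechanism}[H]}{\end{mechanism}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\topl}{\mathrm{Top}_\ell}
\newcommand{\fav}{\mathit{top}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\td}{\tilde d}

\title{A Simple Constant-Distortion Mechanism for $k$-Committee Election}
\author{Claude}
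\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In metric $k$-committee election, $n$ agents rank alternatives by distance, and each agent
pays its distance to the nearest of the $k$ alternatives elected. The $\ell$-centrum objective
is the sum of the $\ell$ largest payments. Pulyassary and Swamy showed that a few distance
queries suffice for constant distortion under this objective. They gave three mechanisms, two
with bounds on the number of queries per agent and one with a bound on the total.

We give a short proof of all three bounds, in stronger form, using a single mechanism. It asks
each agent $O(\min\{k,\log k\log\ell\})$ queries, and when the alternatives are the agents
themselves, it asks $O(k\log k\log\ell)$ queries in total. Its main step is one farthest-first
traversal with random radii, which needs no guess of the optimal value and queries each agent
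at most twice.
\end{abstract}

\section{Introduction}

A ranking tells us which of two alternatives an agent prefers, but not by how much. A rule that
sees only rankings may therefore choose a costly outcome, and its
\emph{distortion}~\cite{PR06} is the worst-case ratio between the cost of its choice and the
optimum. We consider electing $k$ alternatives from a set $A$ on behalf of a set $\C$ of $n$
agents, all located in an unknown metric space. An agent's cost is its distance to the
committee, and the social cost is the sum of the $\ell$ largest costs. This is the
\emph{$\ell$-centrum} problem; it is $k$-center for $\ell=1$ and $k$-median for $\ell=n$.

For $k\geq3$, rankings alone cannot guarantee any finite distortion~\cite{CSV22,PS25}. The main
result of Pulyassary and Swamy~\cite{PS25} is that constant distortion becomes possible if we
may also make a few \emph{value queries}, each asking one agent for its distance to one
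alternative. Our aim is to give a simple proof of this result.

\subsection{Our contributions}

We prove the following theorem. Here $\OPT$ is the optimal social cost, and inside $O(\cdot)$
we read $\log x$ as $\log_2(x+1)$.

\begin{theorem}\label{main}
Let $0<\delta\leq\frac12$ and $h=\lceil\log_2(1/\delta)\rceil$. There is a randomized
polynomial-time mechanism that elects at most $k$ alternatives whose $\ell$-centrum cost is
$O(\OPT)$, both in expectation and with probability at least $1-\delta$. On every run:
\begin{enumerate}[(a),nosep]
\item it asks each agent $O\bigl(\min\{kh,\ (h+\log k)\log\ell\}\bigr)$ queries, whether or not
$A=\C$;
\item if $A=\C$, it asks $O\bigl(kh\log(\min\{kh,n\})\log\ell\bigr)$ queries in total.
\end{enumerate}
\end{theorem}

This implies the three bounds of~\cite{PS25} (see Table~\ref{results}), including their
dependence on $\delta$, their extensions to $A\neq\C$, and their in-expectation versions. We do
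not optimize the distortion constant, which is larger than the one obtained in~\cite{PS25}
by adaptive sampling with per-agent queries.

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
\textbf{Measure} & \textbf{Setting} & \textbf{Bound in~\cite{PS25}} &
\textbf{Theorem~\ref{main}}\\ \midrule
Queries per agent & any $A$ & $O(\log k\log n)$ & $O(\log k\log\ell)$\\
Queries per agent & any $A$ & $\widetilde O\bigl(k\log\min\{\ell,n/\ell\}\bigr)$ & $O(k)$\\
Queries in total & $A=\C$ & $O(k^2\log\ell\log^2n)$ & $O(k\log k\log\ell)$\\ \bottomrule
\end{tabular}
\caption{Queries sufficient for $O(1)$ distortion, for constant $\delta$.}\label{results}
\end{table}

\paragraph{Technical contributions and overview.}
Like~\cite{PS25}, we first find a \emph{bicriteria solution}, that is, $O(k)$ centers of cost
$O(\OPT)$, and then select $k$ of them. Most of the work in~\cite{PS25} goes into the first
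stage. It estimates $\OPT$ in three ways (by Boruvka's algorithm, a $k$-center algorithm and a
$k$-median algorithm). It then enumerates guesses for a parameter, and for each guess runs
Meyerson's algorithm, adaptive sampling, or ring-based adaptive sampling, each with its own
analysis. We replace this whole stage by one traversal, based on two ideas.

\begin{enumerate}[leftmargin=*]
\item \textbf{Farthest-first traversal with radii (Section~\ref{fixed}).}
Give each agent $j$ a radius $\omega_j$, and repeatedly serve an agent whose distance to the
current centers is roughly the largest relative to its radius. We postpone querying $j$ as long
as the rankings show that another agent can stand in for it. With this rule, no answer ever has
to be refreshed. The analysis is one induction and one use of the pigeonhole principle.

\item \textbf{Random radii (Section~\ref{random}).}
Take $\omega_j\approx1+\ell U_j/k$, with $U_j$ uniform in $[0,1]$. An optimal solution serves
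all but about $k$ agents $j$ within distance $\omega_j\cdot\OPT/\ell$, which is all that the
traversal needs. In the other direction, every large optimal cluster is likely to contain an
agent of small radius, and serving that agent serves the whole cluster.
\end{enumerate}

The second stage (Section~\ref{elect-sec}) is the sparsification and black-box reduction
of~\cite{PS25}, with a shortest-path computation in place of their linear program. The rough
estimate of $\OPT$ that it needs is a by-product of the traversal. We prove this stage in full,
and use no result of~\cite{PS25}.

\subsection{Related work}

Burkhardt et al.~\cite{BCFRSS24} studied value queries for $k$-center and
$(k,z)$-clustering when $A=\C$. Their $2k$-query version of Gonzalez's $k$-center
algorithm~\cite{Gon85} is the closest precursor of our traversal. Two ideas that we use are
theirs: skipping a point when an already-queried point prefers it to its own center, and
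looking only at the farthest point assigned to each center. Our blocking rule extends the first
idea to unequal radii and to $A\neq\C$. With known distances, $k$-center with unequal radii is
the weighted, or priority, $k$-center problem~\cite{Ple87}, and choosing the point of largest
weighted distance is the heuristic of Dyer and Frieze~\cite{DF85}.

Our radii can be viewed as the random opening thresholds of Meyerson's
algorithm~\cite{Mey01}, in the $\ell$-centrum form of~\cite{PS25}, drawn in advance and
stripped of their unknown scale. Dividing by uniform random numbers to relate a sum to a
maximum is also the idea behind precision sampling~\cite{AKO11}. That a random member of a
cluster is a good center for it is familiar from~\cite{AV07}. Binary search for value
thresholds along a ranking appears in~\cite{ABFV21}.

Pulyassary and Swamy~\cite{PS26} later extended adaptive sampling to all monotone symmetric
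norms, building on the analysis via cluster cores and martingales in~\cite{PS25}. Total query
bounds nearly linear in $k$ were known for $k$-center~\cite{BCFRSS24}, for its fair
variant~\cite{GGTT26}, and for $k$-median on a line~\cite{FGP24}.

\section{Preliminaries}

Let $d$ be a metric on $\C\cup A$, in which distinct points may be at distance zero. (If only
agent--alternative distances are specified, as in~\cite{PS25}, we extend them by shortest
paths.) Each agent $j$ has a strict ranking of $A$, and $d(j,a)\leq d(j,b)$ whenever $j$ ranks
$a$ above $b$. A \emph{mechanism} sees all the rankings, and may adaptively ask agents $j$ for
values $d(j,a)$ with $a\in A$.

We write $\fav(j)$ for $j$'s first choice, and $\fav_S(j)$ for its first choice within
$S\subseteq A$. Thus one query reveals $d(j,S)=d(j,\fav_S(j))$. If $A=\C$, we may assume that
$\fav(j)=j$. For a nonnegative vector $v$, let $\topl(v)$ be the sum of its $\ell$ largest
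entries; this function is monotone and subadditive. Let
$\cost(S)=\topl\bigl((d(j,S))_{j\in\C}\bigr)$.

Fix a set $S^*$ of at most $k$ alternatives with minimum cost $\OPT$. Grouping the agents by
$\fav_{S^*}(j)$ gives at most $k$ \emph{optimal clusters}. Put
\[
o_j=d(j,S^*),\qquad e_j=d(j,\fav(j)).
\]
Then $e_j\leq o_j\leq\OPT$, and $d(i,j)\leq o_i+o_j$ for $i,j$ in the same optimal cluster.

We use two outside results. The first is also a black box in~\cite{PS25}. It matters only for
the running time, since exhaustive search gives $\rho=1$ with the same queries.

\begin{fact}[Chakrabarty and Swamy~\cite{CS19}]\label{cardinal}
For any constant $\rho>5$, there is a polynomial-time algorithm $\A$ that, given $k$, $\ell$
and all distances in a finite metric space, selects at most $k$ of its points whose
$\ell$-centrum cost is at most $\rho$ times the minimum.\footnote{Co-located points are
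harmless. If there are at most $k$ distinct locations, select them all. Otherwise the optimum
is at least the smallest positive distance $\mu$, so adding $\varepsilon\mu/\ell$ to all
distances between distinct points loses a factor of at most $1+\varepsilon$.}
\end{fact}

\begin{fact}[Harris's inequality; see~\cite{BLM13}]\label{harris}
Let $f$ and $g$ be bounded functions of finitely many independent real random variables. If $f$
is non-increasing and $g$ is non-decreasing in each variable, then $\E[fg]\leq\E[f]\,\E[g]$.
\end{fact}

\section{Computing a bicriteria solution and an estimate of \boldmath$\OPT$}

Every agent $j$ has a radius $\omega_j\in\{1,3,9,\ldots\}$ and a recorded distance $r_j$,
initially $e_j$. The mechanism grows a center-set $S$ using two operations. To \emph{poll} $j$
is to query $d(j,S)$ and store the answer in $r_j$. To \emph{choose} $j$ is to add $\fav(j)$ to
$S$. An agent is polled at most once, and only when nobody blocks it.

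\begin{definition}
Agent $i$ \emph{blocks} agent $j$ if $i$ ranks $\fav(j)$ strictly above every member of $S$,
and either $\omega_i<\omega_j$, or $\omega_i=\omega_j$ and $i$ has been polled.
\end{definition}

Blocking can be tested without queries. A chosen agent blocks nobody, since its first choice is
in $S$.

\begin{namedmech}{Traverse}
\caption{\hfill Farthest-first traversal with random radii}\label{traverse}
\begin{enumerate}[label=\arabic*.,leftmargin=*,itemsep=0.2ex,topsep=0.5ex]
\item For each agent $j$, draw $U_j\in[0,1]$ uniformly and independently. Let $\omega_j$ be the
smallest of $1,3,9,\ldots$ that is at least $\ell U_j/k$. Query $e_j$ (unless $A=\C$, where
$e_j=0$), and set $r_j\leftarrow e_j$.
\item Let $j_0$ be an agent of smallest radius. Mark it as polled and chosen, and set
$r_{j_0}\leftarrow\infty$ and $S\leftarrow\{\fav(j_0)\}$.
\item For $t=1,\ldots,2k$:
\begin{enumerate}[(a),nosep]
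\item Scan the agents that are neither polled nor chosen. Poll each one that is not blocked
when its turn comes.
\item Choose an unchosen agent $j$ maximizing $r_j/\omega_j$, and let $\lambda_t$ be this
maximum. (If all agents are already chosen, let $\lambda_t=0$.)
\end{enumerate}
\item Return $S$ and $\Delta=\max\bigl\{\max_je_j,\ 9\ell\cdot\min_{t\leq k}\lambda_t\bigr\}$.
\end{enumerate}
\end{namedmech}

\begin{theorem}\label{bicriteria}
Mechanism~\ref{traverse} asks each agent at most two queries, and returns at most $2k+1$
centers. Moreover:
\begin{enumerate}[(a),nosep]
\item on every run, $\max_jd(j,S)\leq\Delta$ and $\OPT/\ell\leq\Delta\leq45\ell\cdot\OPT$;
\item $\E[\cost(S)]\leq125\cdot\OPT$.
\end{enumerate}
\end{theorem}

\subsection{Analysis for fixed radii}\label{fixed}

Let $S_t$ be the center-set at the start of round $t$, so $|S_t|\leq t$. Lemma~\ref{cover} shows
that $S_t$ serves everyone well if $\lambda_t$ is small, and Lemma~\ref{pack} shows that some
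$\lambda_t$ is small.

\begin{lemma}\label{cover}
For every round $t$ and agent $j$, we have $d(j,S_t)\leq\max\{e_j,\,3\lambda_t\omega_j\}$.
\end{lemma}

\begin{proof}
Consider the end of step 3(a) in round $t$. A chosen agent has $d(j,S_t)=e_j$. For unchosen
$j$, we have $e_j\leq r_j\leq\lambda_t\omega_j$, and we prove
$d(j,S_t)\leq3\lambda_t\omega_j$ by induction on the radius. Polling never unblocks an agent,
so $j$ is now polled or blocked.

If $j$ is polled, then $d(j,S_t)\leq r_j\leq\lambda_t\omega_j$, since $S$ only grows.
Otherwise, some unchosen agent $i$ blocks $j$. Either $i$ is polled and has the same radius, or
$\omega_i\leq\omega_j/3$ and the induction hypothesis applies. In both cases
$d(i,S_t)\leq\lambda_t\omega_j$. As $i$ prefers $\fav(j)$ to all of $S_t$,
\[
d(j,S_t)\leq e_j+d(i,\fav(j))+d(i,S_t)\leq e_j+2d(i,S_t)\leq3\lambda_t\omega_j.\qedhere
\]
\end{proof}

\begin{lemma}\label{pack}
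Let $B\geq0$ and $z\in\{0,\ldots,k\}$. If at most $z$ agents have $o_j>B\omega_j$, then
$\lambda_t\leq5B$ for some $t\leq k+z$.
\end{lemma}

\begin{proof}
Suppose not. Counting $j_0$, there are then $k+z+1$ chosen agents with $r_j>5B\omega_j$. At
least $k+1$ of them have $o_j\leq B\omega_j$, and two of these, $x$ and $y$, share an optimal
cluster. Both were polled, since an unpolled agent has $r_j=e_j\leq o_j$. Name them so that
either $\omega_x<\omega_y$, or $\omega_x=\omega_y$ and $x$ was polled first. In particular,
$y\neq j_0$.

Let $S$ be the center-set when $y$ was polled. Since $x$ did not block $y$, we have
$d(x,S)\leq d(x,\fav(y))\leq d(x,y)+e_y$. This gives the contradiction
\[
r_y=d(y,S)\leq2d(x,y)+e_y\leq2o_x+3o_y\leq5B\omega_y.\qedhere
\]
\end{proof}

\subsection{Random radii: Proof of Theorem~\ref{bicriteria}}\label{random}

The bounds on the numbers of queries and centers are immediate. We will use that
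$\omega_j\leq3\ell$ and
\begin{equation}\label{radii}
\max\{1,\ \ell U_j/k\}\leq\omega_j\leq1+3\ell U_j/k.
\end{equation}

For part (a), let $t\leq k$ minimize $\lambda_t$. Lemma~\ref{pack}, with $B=\OPT$ and $z=0$,
gives $\lambda_t\leq5\OPT$, so $\Delta\leq45\ell\cdot\OPT$. Lemma~\ref{cover} gives
$d(j,S)\leq d(j,S_t)\leq\Delta$ for all $j$. Since $|S_t|\leq k$, it follows that
$\OPT\leq\ell\Delta$.

For part (b), we may assume that $\OPT>0$, by part (a). Let $B$ be the least nonnegative
number such that at most $k$ agents have $o_j>B\omega_j$. By Lemmas~\ref{cover} and~\ref{pack},
every agent $i$ satisfies $d(i,S)\leq o_i+15B\omega_i$. Let $\pi(j)$ be the agent with the
smallest $U$-value in the optimal cluster of $j$. Then
\[
d(j,S)\leq d(j,\pi(j))+d(\pi(j),S)\leq o_j+2o_{\pi(j)}+15B\omega_{\pi(j)}.
\]
Setting $X=\topl\bigl((o_{\pi(j)})_{j\in\C}\bigr)$ and
$Y=\topl\bigl((\omega_{\pi(j)})_{j\in\C}\bigr)$, we obtain
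\begin{equation}\label{split}
\cost(S)\leq\OPT+2X+15BY.
\end{equation}
We bound the expectations of $X$, $Y$ and $B$. Let $\tau=\OPT/\ell$ and
$L=\{j:o_j>\tau\}$. Then $|L|<\ell$, and so $\sum_{j\in L}o_j\leq\OPT$.

\begin{itemize}[leftmargin=*]
\item We have $X\leq\ell\tau+\sum_{j:\pi(j)\in L}o_{\pi(j)}$. Since $\pi(j)$ is uniform in the
cluster of $j$, each agent occurs as $\pi(j)$ for one $j$ in expectation. So
$\E[X]\leq\ell\tau+\sum_{i\in L}o_i\leq2\OPT$.

\item The minimum of $m$ independent uniform variables has mean $1/(m+1)$, so each cluster
contributes less than $1$ to $\E\bigl[\sum_jU_{\pi(j)}\bigr]$. By~\eqref{radii},
$\E[Y]\leq\ell+\frac{3\ell}{k}\cdot k=4\ell$.

\item For $\beta\geq1$, let $Z$ count the agents with $o_j>\beta\tau\omega_j$.
By~\eqref{radii}, such an agent lies in $L$ and has $U_j<ko_j/(\beta\cdot\OPT)$. So $Z$ is a sum
of independent indicators with $\E[Z]\leq k/\beta$, and
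\[
\Pr[B>\beta\tau]=\Pr[Z\geq k+1]\leq\frac{\E[Z(Z-1)]}{k(k+1)}
\leq\frac{\E[Z]^2}{k^2}\leq\frac1{\beta^2}.
\]
Hence $\E[B]\leq\tau+\tau\int_1^\infty\beta^{-2}\,d\beta=2\tau$.
\end{itemize}

Each $\omega_j$ is non-decreasing in $U_j$, and $\omega_{\pi(j)}$ is the smallest radius in the
cluster of $j$. Thus $B$ is non-increasing and $Y$ is non-decreasing in every $U_j$.
Fact~\ref{harris} gives $\E[BY]\leq2\tau\cdot4\ell=8\OPT$. By~\eqref{split},
$\E[\cost(S)]\leq(1+4+120)\OPT$.\qed

\subsection{Total query complexity when \boldmath$A=\C$}\label{total-sec}

When $A=\C$, the centers have rankings of their own, and we can use these to poll fewer agents.
For $s\in S$ and a radius $w$, the \emph{group} $G(s,w)$ consists of the unchosen agents $j$
with $\fav_S(j)=s$ and $\omega_j=w$. Once $s$ is in $S$, this group can only lose members. In
this setting we perform step 3(a) as follows.
\begin{quote}
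Scan the nonempty groups $G(s,w)$. Skip a group if an agent polled earlier on its behalf is
still unchosen. Otherwise, take the member that $s$ ranks last, and poll it on behalf of the
group if it is neither polled nor blocked.
\end{quote}

\begin{lemma}\label{total}
With this rule, Theorem~\ref{bicriteria} still holds, and Mechanism~\ref{traverse} asks
$O(k\log\ell)$ queries in total.
\end{lemma}

\begin{proof}
The only queries are polls. There are $O(k\log\ell)$ groups, and each has at most one unchosen
agent polled on its behalf. At most $2k+1$ agents are chosen, so the query bound follows.

Lemma~\ref{pack} is unaffected, because we still poll only unblocked agents. In
Lemma~\ref{cover}, the induction step for radius $w$ applies as before to unchosen agents that
are polled or blocked. Consider any other $j\in G(s,w)$. If the group was skipped because of an
unchosen agent $q$, then $j$ was in the group when $q$ was polled, so
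$d(j,S_t)=d(j,s)\leq d(q,s)=r_q\leq\lambda_tw$. Otherwise, the last-ranked member $q$ is now
polled or blocked, so $d(j,S_t)\leq d(q,S_t)\leq3\lambda_tw$. Both lemmas therefore hold, and
the proof in Section~\ref{random} applies unchanged.
\end{proof}

\section{Constant-factor distortion: Proof of Theorem~\ref{main}}\label{elect-sec}

It remains to select $k$ of the centers. We move every agent to its nearest center, learn upper
bounds on the distances between centers, and call the algorithm $\A$ of Fact~\ref{cardinal}.
An alternative cannot answer queries, so a nearby agent answers for it.

\begin{namedmech}{Elect}
\caption{\hfill Selecting $k$ centers}\label{elect}
\begin{enumerate}[label=\arabic*.,leftmargin=*,itemsep=0.2ex,topsep=0.5ex]
\item Run Mechanism~\ref{traverse} independently $h$ times, using the rule of
Section~\ref{total-sec} if $A=\C$. Let $S$ be the union of the center-sets, and take $\Delta$
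from the first run.
\item For $s\in S$, let $g_s$ be an agent nearest to $s$ among those with $\fav_S(j)=s$. If
$A=\C$, take $g_s=s$; otherwise, find $g_s$ by asking every agent $j$ for $d(j,S)$.
\item Let $\eta=\Delta/(45\ell^2)$ and
$\Theta=\{2^i\eta:i=0,\ldots,\lceil\log_2(135\ell^3)\rceil\}$. For $s,s'\in S$, let $u(s,s')$ be
the least $\theta\in\Theta$ with $d(g_s,s')\leq\theta$, or $\max_{a\in S}d(g_s,a)$ if there is
none. Compute these values by one binary search along $g_s$'s ranking of $S$ for each $\theta$,
and one query for the maximum. Never repeat a query.
\item For every ordered pair $(s,s')$, join $s$ and $s'$ by an undirected edge of length
$d(g_s,s)+u(s,s')$. Let $\td$ be the resulting shortest-path metric on $S$.
\item Place a point at $\fav_S(j)$ for every agent $j$. Run $\A$ on these $n$ points with
metric $\td$, and return the set $F\subseteq S$ of locations that it selects.
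\end{enumerate}
\end{namedmech}

Every $s\in S$ is the first choice of some agent. So $g_s$ exists, and step 5 places at least
one point at $s$.

\begin{lemma}\label{reduce}
On every run, $\cost(F)\leq(1+7\rho)\cost(S)+5\rho\cdot\OPT$.
\end{lemma}

\begin{proof}
Replace each center in $S^*$ by a nearest member of $S$, and call the result $F_0$. For an
agent $j$ with optimal center $c$, we have
\begin{equation}\label{project}
d(j,F_0)\leq o_j+d(c,S)\leq2o_j+d(j,S).
\end{equation}
By Theorem~\ref{bicriteria}(a), this is at most $3\ell\Delta\leq\max\Theta$. So for each
$s\in S$, the member $s'$ of $F_0$ nearest to $g_s$ satisfies $u(s,s')\leq2d(g_s,F_0)+\eta$.

Now fix an agent $j$, and let $s=\fav_S(j)$. By the choice of $g_s$, we have
$d(g_s,s)\leq d(j,S)$ and $d(g_s,j)\leq2d(j,S)$. Together with~\eqref{project}, this gives
\[
\td(s,F_0)\leq d(g_s,s)+2\bigl(d(g_s,j)+d(j,F_0)\bigr)+\eta\leq7d(j,S)+4o_j+\eta.
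\]
Since $\ell\eta\leq\OPT$, the set $F_0$ costs at most $7\cost(S)+5\OPT$ in the instance of
step 5. The set $F$ costs at most $\rho$ times this bound in that instance. Finally, every edge
in step 4 has length at least $d(s,s')$, so $\td\geq d$ on $S$. Hence
$d(j,F)\leq d(j,S)+\td(\fav_S(j),F)$ for all $j$, and applying $\topl$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The union $S$ costs no more than the center-set of any single run. So
Theorem~\ref{bicriteria}(b) gives $\E[\cost(S)]\leq125\OPT$. By Markov's inequality, each run
has cost at most $250\OPT$ with probability at least $\frac12$, so $\cost(S)\leq250\OPT$ with
probability at least $1-2^{-h}\geq1-\delta$. Lemma~\ref{reduce} now gives both distortion
guarantees. All steps take time polynomial in $h$ and the size of the instance.

\medskip\noindent\emph{Query complexity.}
Steps 1 and 2 ask each agent at most $2h+1$ queries. An agent equals $g_s$ for at most one $s$,
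so step 3 asks it $O(\min\{|S|,\ \log|S|\log\ell\})$ queries. Since $|S|\leq(2k+1)h$, this
proves (a). If $A=\C$, then step 1 asks $O(kh\log\ell)$ queries in total by Lemma~\ref{total},
step 2 asks none, and step 3 asks $O(|S|\log|S|\log\ell)$. Since also $|S|\leq n$, this
proves (b).
\end{proof}

\section{Conclusions}

With random radii, a bicriteria solution for $\ell$-centrum can be found by a greedy
$k$-center procedure that asks each agent at most two queries. Our total bound is within a
factor $O(\log k\log\ell)$ of the $\Omega(k)$ lower bound known for $k$-center and
$k$-median~\cite{BCFRSS24}. For constant $\delta$, only the passage from $O(k)$ centers to $k$
centers asks any agent more than a constant number of queries. We do not know whether a
constant number suffices for that step as well.

\end{document}
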